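\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\Refute}{\mathrm{Ref}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\EASAT}{\exists\forall\text{-}\textnormal{\textsc{Sat}}}
\newcommand{\xs}{x^\star}
\newcommand{\cT}{\mathcal{T}}

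\begin{document}

\title{Subquadratic certification with an NP oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{certification problem} asks for a small certificate for the value of a function $f$ at an input $\xs$, where size is measured against the certificate complexity $k$ of $f$. Blanc, Koch, Lange, Strassle, and Tan gave a $\BPP^{\NP}$ algorithm that finds certificates of size $O(k^5)$ and asked whether $O(k)$ is possible. A classical block sensitivity argument gives size $k^2$.

Our first result is a $\BPP^{\NP}$ algorithm that finds certificates of size $O(k^2/\log k)$. More generally, for every $t\ge 1$, time $2^t$ times a polynomial suffices to find a certificate within a factor $\lceil k/t\rceil$ of the smallest one for $\xs$. The key ingredient is a structural fact: if the union of several sets of coordinates is not a certificate, then a single random string refutes all of these sets with probability at least $2^{-k}$.

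We then show that the resulting tradeoff, size $\Theta(k^2/t)$ in time $2^{\Theta(t)}$, is optimal throughout the range $\log k\le t\le k$. The lower bound is unconditional for algorithms that, like ours, use $f$ as a black box. It holds for all algorithms under an exponential-time hypothesis for $\exists\forall$ circuit satisfiability. In both settings, the best certificate size achievable in polynomial time with an $\NP$ oracle is $\Theta(k^2/\log k)$.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

Let $f:\zo^n\to\zo$ and $\xs\in\zo^n$. A set $S\subseteq[n]$ is a \emph{certificate} for $f$ at $\xs$ if
\[ y_S=\xs_S \quad\Longrightarrow\quad f(y)=f(\xs). \]
The least size of such a set is denoted $\Cert(f,\xs)$, and its maximum over all inputs is the \emph{certificate complexity} $\Cert(f)$. We study the task of finding certificates.

\begin{quote}
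\textbf{Certification Problem:} Given a circuit for $f$ and an input $\xs$, output a certificate for $f$ at $\xs$ whose size is bounded by as small a function of $k=\Cert(f)$ as possible.
\end{quote}

\paragraph{Prior certification algorithms.}
The problem goes back to Valiant~\cite{Val84}. Even checking a proposed certificate is $\mathsf{coNP}$-complete, and efficient algorithms have been designed for restricted classes such as monotone functions~\cite{Val84,BKLT22,GM22} and halfspaces~\cite{BMPS20}.

Blanc, Koch, Lange, Strassle, and Tan~\cite{BKLST23} considered arbitrary functions and gave the algorithm an $\NP$ oracle. Their main theorem is a randomized polynomial-time algorithm that finds certificates of size $O(k^5)$. They also showed that $\Cert(f,\xs)$ is $\NP^{\NP}$-hard to approximate within $n^{1-\eps}$. They left open whether a $\BPP^{\NP}$ algorithm can achieve size $O(k)$.

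\paragraph{The quadratic bound.}
The natural benchmark is $k^2$. Nisan's proof that certificate complexity is at most sensitivity times block sensitivity~\cite{Nis91} can be carried out with an $\NP$ oracle, and it produces a certificate of size at most $k^2$ (see Section~\ref{sec:overview-alg}). The inequality behind this bound is tight: Gilmer, Saks, and Srinivasan~\cite{GSS16} constructed functions whose certificate complexity is quadratic in their block sensitivity, and even in their fractional certificate complexity. So an algorithm that goes below $k^2$ has to use more than a bound on these two measures.

\subsection{Our results}

Our first result goes below $k^2$ in polynomial time, and improves steadily as more time is allowed. We write $|f|\ge n$ for the size of the given circuit.

\begin{theorem}\label{thm:alg}
There is a randomized algorithm with an $\NP$ oracle that, given a circuit for $f:\zo^n\to\zo$, an input $\xs$, and an integer $t\ge1$, runs in time $2^t\cdot\poly(|f|)$ and outputs a certificate $S$ for $f$ at $\xs$. With probability at least $1-2^{-n}$,
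\[ |S|\;\le\;\Cert(f,\xs)\cdot\left\lceil\frac{\Cert(f)}{t}\right\rceil . \]
\end{theorem}

The algorithm is not told $\Cert(f)$, and its output is a certificate regardless of its coin tosses. Taking $t=\lceil c\log n\rceil$ and using $k\le n$ gives the following.

\begin{corollary}\label{cor:poly}
For every constant $c>0$, there is a $\BPP^{\NP}$ algorithm that finds certificates of size at most
\[ k+\frac{k^2}{c\log n}\;=\;O\!\left(\frac{k^2}{\log k}\right), \qquad\text{where } k=\Cert(f)\ge 2. \]
If $k\le c\log n$, it finds a smallest certificate for $\xs$.
\end{corollary}

\paragraph{Optimality of the tradeoff.}
For $t\le k$, Theorem~\ref{thm:alg} gives size $O(k^2/t)$. Our other two results show that this is the right answer up to a constant factor. For $t=\Omega(k)$ there is nothing to prove, since some inputs have no certificate smaller than $k$. The next definition covers the rest of the range.

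\begin{definition}\label{def:beats}
A function $t:\N\to\N$ is \emph{admissible} if it is nondecreasing, is computable in time $\poly(k)$, and satisfies $\log k\le t(k)=o(k)$ and $t(2k)\le 2t(k)$ for $k\ge2$. A randomized algorithm with an $\NP$ oracle \emph{beats the tradeoff at $t$} if the following holds. Given $k$, a function $f$ of at most $k^2$ variables with $\Cert(f)\le k$, and an input $\xs$, it runs in time $2^{O(t(k))}\cdot\poly(|f|)$ and with probability at least $2/3$ outputs a certificate for $f$ at $\xs$ of size $o(k^2/t(k))$.
\end{definition}

For example, $t(k)=\lceil\log k\rceil$ corresponds to polynomial time and size $o(k^2/\log k)$. For $0<\alpha<1$, the choice $t(k)=\lceil k^\alpha\rceil$ corresponds to time $2^{O(k^\alpha)}\poly(|f|)$ and size $o(k^{2-\alpha})$.

An algorithm is \emph{black-box} if it accesses $f$ only by asking whether circuits with $f$-gates are satisfiable. For such algorithms we read $|f|$ as $n$. The algorithm of Theorem~\ref{thm:alg} is black-box, as is that of~\cite{BKLST23}.

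\begin{theorem}\label{thm:blackbox}
No black-box algorithm beats the tradeoff at any admissible $t$.
\end{theorem}

A lower bound against algorithms that inspect the circuit needs an assumption, because smallest certificates can be found in $\BPP^{\NP}$ if $\NP^{\NP}\subseteq\BPP^{\NP}$. In the problem $\EASAT$, the input is a circuit $\varphi:\zo^N\times\zo^N\to\zo$, and the question is whether $\exists w\,\forall v\;\varphi(w,v)=1$. With an $\NP$ oracle it can be solved in time $2^N\poly(|\varphi|)$ by trying every $w$.

\begin{hypothesis}\label{hyp}
There is a constant $\gamma>0$ such that no bounded-error randomized algorithm with an $\NP$ oracle solves $\EASAT$ in time $2^{\gamma N}\poly(|\varphi|)$.
\end{hypothesis}

\begin{theorem}\label{thm:whitebox}
Under Hypothesis~\ref{hyp}, no algorithm beats the tradeoff at any admissible $t$.
\end{theorem}

In both settings, then, the bound that replaces the $O(k^5)$ of~\cite{BKLST23} is exactly $\Theta(k^2/\log k)$. The dependence on $n$ in Corollary~\ref{cor:poly} is also optimal. Indeed, a function of at most $k^2$ variables can be padded to $n=2^{2t(k)}$ variables, and then $\poly(n)=2^{O(t(k))}$. In this sense the question of~\cite{BKLST23} has a sharp answer: size $O(k)$ is achievable in polynomial time when $k=O(\log n)$, and is not achievable when $k=\omega(\log n)$.

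\section{Proof overviews}

\subsection{Overview of the proof of Theorem~\ref{thm:alg}}\label{sec:overview-alg}

\paragraph{Hitting sensitive blocks.}
A \emph{sensitive block} is a set of coordinates whose flipping changes the value of $f$ at $\xs$. A set is a certificate exactly when it meets every minimal sensitive block. Such blocks have size at most $k$, and at most $k$ of them can be pairwise disjoint. With an $\NP$ oracle we can repeatedly find a smallest block that avoids the earlier ones, and the union of the blocks found is a certificate of size at most $k^2$. This is Nisan's argument.

A natural attempt to do better is greedy covering. In each round we find a set of size at most $k$ that hits all but a $2^{-t}$ fraction of the remaining minimal blocks. However, there can be $k^k$ minimal blocks, as for an AND of $k$ disjoint ORs of $k$ variables. The number of rounds is then bounded only by $(k\log k)/t$, and in polynomial time we are back to size $\Theta(k^2)$.

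\paragraph{Counterexamples that adapt to the candidate.}
We replace blocks by a more flexible kind of counterexample. For $y\in\zo^n$ and $C\subseteq[n]$, let $y^{C\leftarrow\xs}$ be the string that agrees with $\xs$ on $C$ and with $y$ elsewhere.

\begin{definition}[Refutation]\label{def:refute}
A string $y$ \emph{refutes} $C$ if $f(y^{C\leftarrow\xs})\ne f(\xs)$. We write $\Refute(C)$ for the set of strings that refute $C$.
\end{definition}

Thus $C$ is a certificate if and only if $\Refute(C)=\varnothing$. A string $y$ may refute $C$ even if it disagrees with $\xs$ on $C$, since those coordinates are overwritten. As a result, counterexamples are abundant. Lemma~\ref{lem:structural} shows that
\begin{equation}\label{eq:floor}
C_1\cup\dots\cup C_m\text{ is not a certificate}\quad\Longrightarrow\quad |\Refute(C_1)\cap\dots\cap\Refute(C_m)|\ge 2^{-k}\cdot 2^n .
\end{equation}
The bound does not depend on the number of sets or on their sizes. It extends the fact, used in~\cite{BKLST23}, that a nonconstant function of certificate complexity $k$ takes each value with probability at least $2^{-k}$.

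\paragraph{Our algorithm.}
We maintain the set $E$ of strings that refute every candidate chosen so far. In each round we sample about $2^tn$ strings from $E$, and use the oracle to find a smallest set $C$ that none of them refutes. A smallest certificate for $\xs$ is always eligible, so $|C|\le\Cert(f,\xs)$. By Occam's razor~\cite{BEHW87}, fewer than a $2^{-t}$ fraction of the strings in $E$ refute $C$. After $\lceil k/t\rceil$ rounds the density of $E$ is below $2^{-k}$, and by~\eqref{eq:floor} the union of the candidates is a certificate.

The loop that samples surviving counterexamples and asks the oracle for a candidate defeating all of them comes from Cai's proof that $\mathsf{S}_2^p\subseteq\mathsf{ZPP}^{\NP}$~\cite{Cai07}, which is related to the learning algorithm of~\cite{BCGKT96}. Our contribution is the choice of counterexamples, together with~\eqref{eq:floor}, which lets the loop stop after $\lceil k/t\rceil$ rounds.

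\subsection{Overview of the proofs of Theorems~\ref{thm:blackbox} and~\ref{thm:whitebox}}

\paragraph{A reduction with constant overhead.}
Both lower bounds come from one reduction. It maps an instance of $\EASAT$ with parameter $N$ to a function $f$ such that
\begin{itemize}
\item[$\circ$] in the YES case, \emph{every} input has a certificate of size at most $k$;
\item[$\circ$] in the NO case, the all-zero input has no certificate smaller than $\Omega(k^2/N)$.
\end{itemize}
An algorithm that beats the tradeoff at $t$ would then solve $\EASAT$ in time $2^{O(t)}$ with $t\ll N$. The reduction of~\cite{BKLST23} does not serve here, because it controls the certificates of only one input. To match Theorem~\ref{thm:alg} we also cannot afford any logarithmic loss.

As in the separation of~\cite{GSS16}, $f$ is an OR of copies of a gadget $g$. We use $M$ copies, each on $\Theta(MN)$ variables, so that $k=\Theta(MN)$. In the YES case, every $0$-input of $g$ must have a certificate of size $O(N)$. In the NO case, a certificate for $g$ at the all-zero input must contain a constant fraction of the variables.

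\paragraph{The gadget.}
Each $w\in\zo^N$ is assigned a set $W_w$ of $O(N)$ variables. An input accepted by $g$ must, for every $w$, either set a variable of $W_w$ to $1$ or record a counterexample $v$ with $\varphi(w,v)=0$. If some $w^\star$ has no counterexample, then $W_{w^\star}$ certifies the all-zero input.

The sets $W_w$ form a disperser: a small constant fraction of the variables contains $W_w$ for only $O(M)$ strings $w$. In the NO case, after such a fraction is fixed to $0$, there is therefore room to record the $O(M)$ counterexamples that are needed. Using dispersers in this way follows Umans~\cite{Uma99} and Ta-Shma, Umans, and Zuckerman~\cite{TUZ01}. As in~\cite{BKLST23}, we protect the recorded bits with a bit-fixing disperser.

\paragraph{Making every failure local.}
It remains to give short certificates to all the other $0$-inputs. An input could fail because the counterexample for some $w$ is absent, and checking absence seems to require reading every record. We therefore arrange the records in a sorted cyclic list, using pointers in the spirit of~\cite{GPW18}. Two consecutive records then witness that nothing between them is recorded. Every nonzero input that $g$ rejects is exposed by two records and one set $W_w$, for a total of $O(N)$ bits.

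\section{Discussion and future work}

Our results determine, up to constant factors, how certificate size trades against running time in the presence of an $\NP$ oracle. We have not determined the best leading constant. Two other questions remain.

The first concerns randomness. Size $k^2$ is achievable deterministically, whereas our algorithm relies on uniform generation.

\begin{openproblem}
Can a deterministic polynomial-time algorithm with an $\NP$ oracle find certificates of size $o(k^2)$?
\end{openproblem}

The second concerns Hypothesis~\ref{hyp}, which is a strong assumption. De Haan and Szeider~\cite{dHS13} use an assumption of the same kind, that $\exists\forall$ satisfiability has no subexponential-time reduction to satisfiability or to its complement. Ours is about general circuits and is measured by the number of inputs, so it is not contradicted by the recent subexponential algorithms for bounded-width CNFs (see~\cite{MIT26}). Theorem~\ref{thm:blackbox} does not depend on it. Under a much weaker assumption, Corollary~\ref{cor:weak} shows that polynomial time cannot improve on $k^2$ by more than a polylogarithmic factor.

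\begin{openproblem}
Is Hypothesis~\ref{hyp} necessary for Theorem~\ref{thm:whitebox}? That is, would a $2^{o(N)}\poly(|\varphi|)$-time algorithm for $\EASAT$ yield certificates of size $o(k^2/\log k)$ in polynomial time?
\end{openproblem}

\section{A structural result for functions with low certificate complexity}

\paragraph{Notation.}
Logarithms are base $2$, and random variables are in boldface. For $b\in\zo$, let $\Cert_b(f)$ be the maximum of $\Cert(f,x)$ over $x\in f^{-1}(b)$, or $0$ if there is no such $x$. The time to write an oracle query counts toward the running time. In this section and the next we fix $f$ and $\xs$, and put
\[ d:=\Cert_{1-f(\xs)}(f)\le\Cert(f). \]

\begin{lemma}[Common refutations are abundant]\label{lem:structural}
Let $C_1,\dots,C_m\subseteq[n]$. If $C_1\cup\dots\cup C_m$ is not a certificate for $f$ at $\xs$, then
\[ \Pr_{\mathbf{y}\sim\zo^n}\big[\,\mathbf{y}\text{ refutes all of }C_1,\dots,C_m\,\big]\ge2^{-d}. \]
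\end{lemma}

\begin{proof}
There is a string $u$ that agrees with $\xs$ on every $C_j$ and has $f(u)\ne f(\xs)$. Let $R$ be a certificate for $f$ at $u$ with $|R|\le d$. We show that every $y$ with $y_R=u_R$ refutes every $C_j$, which proves the lemma.

On $R\setminus C_j$, the string $y^{C_j\leftarrow\xs}$ agrees with $y$, and hence with $u$. On $R\cap C_j$ it agrees with $\xs$, and hence again with $u$. Since $R$ is a certificate at $u$, we get $f(y^{C_j\leftarrow\xs})=f(u)\ne f(\xs)$.
\end{proof}

\section{Our certification algorithm: Proof of Theorem~\ref{thm:alg}}

We use the uniform generation algorithm of Bellare, Goldreich, and Petrank, which strengthens that of Jerrum, Valiant, and Vazirani~\cite{JVV86}.

\begin{fact}[Uniform generation~\cite{BGP00}]\label{fact:bgp}
There is a randomized polynomial-time algorithm with an $\NP$ oracle that, given a satisfiable circuit, outputs either a satisfying assignment or $\bot$. It outputs $\bot$ with probability at most $1/2$. Conditioned on not doing so, its output is uniform over the satisfying assignments. The same holds for circuits with oracle gates, provided that the $\NP$ queries may contain these gates.
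\end{fact}

The algorithm appears in Figure~\ref{fig:alg}. We may assume $t\le n$, since replacing $t$ by $\min\{t,n\}$ does not change $\lceil d/t\rceil$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
\smallskip
$\textsc{Certify}(f,\xs,t)$:
\begin{enumerate}[itemsep=2pt]
\item Set $S\leftarrow\varnothing$, \ $E\leftarrow\zo^n$, \ and $\ell\leftarrow 6n\cdot2^t$.
\item While $S$ is not a certificate for $f$ at $\xs$, and for at most $n$ rounds:
\begin{enumerate}[itemsep=2pt]
\item Draw $\mathbf{y}_1,\dots,\mathbf{y}_\ell$ independently and uniformly from $E$.
\item Find a smallest set $C\subseteq[n]$ that is refuted by none of $\mathbf{y}_1,\dots,\mathbf{y}_\ell$.
\item Set $S\leftarrow S\cup C$ and $E\leftarrow E\cap\Refute(C)$.
\end{enumerate}
\item If $S$ is a certificate for $f$ at $\xs$, return $S$. Otherwise return $[n]$.
\end{enumerate}
\smallskip
\end{minipage}}
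\caption{The certification algorithm. The set $E$ is stored as a circuit.}
\label{fig:alg}
\end{figure}

\begin{lemma}[Implementation]\label{lem:impl}
$\textsc{Certify}$ can be implemented with an $\NP$ oracle in time $2^t\poly(|f|)$. The implementation is black-box, and it is exact except for an event of probability at most $2^{-n-1}$, in which it returns $[n]$.
\end{lemma}

\begin{proof}
One oracle query tests whether $S$ is a certificate. Membership in $E$ is a conjunction of at most $n$ tests, each evaluating $f$ once, so $E$ has a circuit of size $\poly(|f|)$. Whenever Step 2(a) is reached, $S$ is not a certificate, so $E\neq\varnothing$ by Lemma~\ref{lem:structural}.

To draw a sample we run the algorithm of Fact~\ref{fact:bgp} until it succeeds. If it fails $n+1+\lceil\log(n\ell)\rceil=O(n)$ times in a row, we halt and return $[n]$. There are at most $n\ell$ samples, so this happens with probability at most $2^{-n-1}$.

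For Step 2(b), consider the condition that $|C|\le a$ and $f(\mathbf{y}_i^{C\leftarrow\xs})=f(\xs)$ for all $i\in[\ell]$. It is computed by a circuit of size $\ell\cdot\poly(|f|)$ whose input is the indicator vector of $C$. With $O(n)$ queries we find the least feasible $a$, and then a set $C$, one bit at a time. Every step uses $f$ only as a gate.
\end{proof}

\begin{lemma}[Progress in one round]\label{lem:progress}
In every round, $|C|\le\Cert(f,\xs)$. Moreover, conditioned on the previous rounds, with probability at least $1-2^ne^{-3n}$ we have
\[ |E\cap\Refute(C)|\le2^{-(t+1)}|E|. \]
\end{lemma}

\begin{proof}
No string refutes a certificate, so a smallest certificate for $\xs$ is feasible in Step 2(b). This gives the first statement.

For the second, fix a set $C'$ with $|E\cap\Refute(C')|>2^{-(t+1)}|E|$. The probability that no sample refutes $C'$ is at most $(1-2^{-(t+1)})^\ell\le e^{-3n}$. By a union bound over at most $2^n$ sets, with probability at least $1-2^ne^{-3n}$ no such $C'$ is feasible.
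\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The output is always a certificate, and Lemma~\ref{lem:impl} gives the running time. If $f$ is constant, the output is $\varnothing$. Otherwise $1\le d\le n$, and we put $m:=\lceil d/t\rceil$, so that $1\le m\le n$.

Since $n2^ne^{-3n}\le5^{-n}\le2^{-n-1}$, with probability at least $1-2^{-n}$ the implementation is exact and every round satisfies the inequality of Lemma~\ref{lem:progress}. Assume this. If the algorithm completes $m$ rounds, choosing sets $C_1,\dots,C_m$, then
\[ 2^{-n}\,|\Refute(C_1)\cap\dots\cap\Refute(C_m)|\;\le\;2^{-(t+1)m}\;<\;2^{-d}. \]
By Lemma~\ref{lem:structural}, $S=C_1\cup\dots\cup C_m$ is then a certificate. So the loop ends with a certificate after at most $m$ rounds, and
\[ |S|\le\Cert(f,\xs)\cdot\lceil d/t\rceil\le\Cert(f,\xs)\cdot\lceil\Cert(f)/t\rceil. \qedhere \]
\end{proof}

\section{Optimality of the tradeoff: Proofs of Theorems~\ref{thm:blackbox} and~\ref{thm:whitebox}}

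Both theorems follow from the next lemma. We write $\vec0$ for the all-zero input.

\begin{lemma}[The reduction]\label{lem:reduction}
Let $N\ge32$ and $M$ be powers of two with $32\le M\le2^N$. There is a randomized algorithm that, given $M$ and a circuit $\varphi:\zo^N\times\zo^N\to\zo$, runs in time $\poly(M,|\varphi|)$ and outputs a circuit for a function $f$ of $6M^2N$ variables with $f(\vec0)=0$. With probability at least $0.99$ over its coins, the following hold for every $\varphi$.
\begin{itemize}
\item[$\circ$] \textnormal{YES:} If $\exists w\,\forall v\;\varphi(w,v)=1$, then $\Cert(f)\le15MN$.
\item[$\circ$] \textnormal{NO:} Otherwise, $\Cert(f,\vec0)>M^2N/1024$.
\end{itemize}
Moreover, once the coins are fixed, the value $f(x)$ depends on $\varphi$ only through its values at $M^2$ or fewer points, and these points are determined by $x$.
\end{lemma}

Throughout, we put $D:=MN$ and $L:=31M/32$.

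\subsection{Two dispersers}

The first ingredient is the standard construction of a bit-fixing disperser from a linear code~\cite{CGHFRS85}. Call a matrix $A\in\F_2^{4N\times5N}$ \emph{good} if, for every $R\subseteq[5N]$ with $|R|\le N/32$, every vector in $\F_2^{4N}$ equals $Aa$ for some $a\in\F_2^{5N}$ that vanishes on $R$.

\begin{claim}\label{claim:code}
A uniformly random matrix is good with probability at least $1-2^{-N/2}$.
\end{claim}

\begin{proof}
If the columns outside $R$ do not span $\F_2^{4N}$, then $u^{\top}A$ is supported on $R$ for some $u\neq0$. For fixed $u\ne0$, the vector $u^\top\mathbf{A}$ is uniform. It therefore has weight at most $N/32$ with probability at most $(160e)^{N/32}2^{-5N}\le2^{9N/32-5N}$. A union bound over the fewer than $2^{4N}$ choices of $u$ proves the claim.
\end{proof}

The second ingredient supplies the sets $W_w$. We need to list efficiently all $w$ for which $W_w$ lies in a given sparse set. To allow this we hash the prefixes of $w$, as in a random tree code.

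Let $\cT$ be the set of nonempty prefixes of the strings $w0^{2N}$, for $w\in\zo^N$. Given $h:\cT\to[D]$ and $Z\subseteq[D]$, define
\begin{align*}
W_w&:=\{h(u): u\text{ is a nonempty prefix of }w0^{2N}\},\\
\List(Z)&:=\{w\in\zo^N: W_w\subseteq Z\},\\
\cT(Z)&:=\{u\in\cT: h(u')\in Z\text{ for every nonempty prefix }u'\text{ of }u\}.
\end{align*}
Note that $|W_w|\le3N$. Call $h$ \emph{good} if $|\cT(Z)|<D$ for every $Z$ with $|Z|\le D/16$.

We draw $\mathbf{h}$ from a $D$-wise independent family. Concretely, identify $\cT$ with a subset of $\F_{2^{3N+1}}$, evaluate a random polynomial of degree less than $D$, and keep $\log D$ bits. Such a function can be sampled and evaluated in time $\poly(D)$.

\begin{claim}\label{claim:hash}
The function $\mathbf{h}$ is good with probability at least $1-2^{-D}$. If $h$ is good and $|Z|\le D/16$, then $|\List(Z)|<M/2$, and $\List(Z)$ can be computed from $Z$ in time $\poly(D)$.
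\end{claim}

\begin{proof}
Suppose that $|\cT(Z)|\ge D$. Then $\cT(Z)$ contains $D$ strings that, together with the empty string, form a rooted subtree of the infinite binary tree. The number of rooted subtrees with $D+1$ nodes is the $(D+1)$-st Catalan number, which is at most $4^D$. Fix such a subtree and a set $Z$ with $|Z|\le D/16$. By $D$-wise independence, all $D$ non-root nodes hash into $Z$ with probability at most $16^{-D}$. So $\mathbf{h}$ fails to be good with probability at most $2^D\cdot4^D\cdot16^{-D}=2^{-D}$.

Now let $h$ be good and $|Z|\le D/16$. Each $w\in\List(Z)$ contributes the $2N$ strings $w0,w0^2,\dots,w0^{2N}$ to $\cT(Z)$, and these are distinct for distinct $w$. Hence $|\List(Z)|<D/(2N)=M/2$. A depth-first search from the empty string finds all of $\cT(Z)$, and with it $\List(Z)$, using at most $2D$ evaluations of $h$.
\end{proof}

\subsection{The gadget}

Fix a good $A$ and a good $h$. We define a function $g$ of $6D$ variables.

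\paragraph{Cells and records.}
The variables are divided into $M$ \emph{cells}, indexed by $\Z_M$. Each cell has $N$ \emph{flags} and $5N$ \emph{data bits}. We identify the set of all flags with $[D]$, so that each $W_w$ is a set of flags. For an input $z$, let $Z(z)\subseteq[D]$ be the set of flags that are $0$. A cell is \emph{active} if at least one of its $6N$ bits is $1$.

Multiplying the data bits of a cell $c$ by $A$ gives four strings of $N$ bits each. We read them as the \emph{record}
\[ (w_c,\;v_c,\;p_c,\;i_c)\;\in\;\zo^N\times\zo^N\times\Z_M\times\Z_L , \]
where the last two strings are treated as integers and reduced modulo $M$ and $L$. Since $L\le M\le2^N$, every tuple is the reading of some four strings. We call $p_c$ the \emph{pointer} and $i_c$ the \emph{counter} of $c$.

Identify $\zo^N$ with the cycle $\Z_{2^N}$. Let $\Delta_c\in\{1,\dots,2^N\}$ satisfy $w_c+\Delta_c=w_{p_c}$ in $\Z_{2^N}$. The \emph{gap} of $c$ is the set $\{w_c+1,\dots,w_c+\Delta_c-1\}$.

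\begin{definition}[The gadget]\label{def:gadget}
An active cell $c$ is \emph{valid} if:
\begin{enumerate}[label=(\roman*)]
\item at most $N/32$ of the flags of $c$ are $0$, and $\varphi(w_c,v_c)=0$;
\item the cell $p_c$ is active, and $i_{p_c}=i_c+1$ in $\Z_L$;
\item no element of $\List(Z(z))$ lies in the gap of $c$.
\end{enumerate}
We set $g(z)=1$ if and only if $z\ne\vec0$ and every active cell is valid.
\end{definition}

The first two conditions are local, but they force a global structure.

\begin{claim}\label{claim:cycle}
Suppose that $z\neq\vec0$ and that every active cell satisfies \textnormal{(i)} and \textnormal{(ii)}. Then $|Z(z)|\le D/16$. Moreover, every $w\in\zo^N$ either equals $w_c$ for an active cell $c$ or lies in the gap of an active cell.
\end{claim}

\begin{proof}
Follow pointers from any active cell. By (ii) we visit only active cells, and so we eventually enter a cycle of active cells. The counter increases by one at each step, so the length of this cycle is a positive multiple of $L$. Hence at most $M-L=M/32$ cells are inactive. By (i),
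\[ |Z(z)|\le(M/32)\cdot N+M\cdot(N/32)=D/16 . \]
Next, traverse the cycle once, moving forward in $\Z_{2^N}$ by $\Delta_c$ unit steps at each cell $c$. This walk has positive length, only moves forward, and returns to its starting point. It therefore visits every element of $\Z_{2^N}$. Each visited element is $w_c$, or is in the gap of $c$, for some cell $c$ on the cycle.
\end{proof}

\begin{claim}[Efficiency]\label{claim:eff}
The function $g$ can be computed in time $\poly(D)$ with at most $M$ evaluations of $\varphi$, at points determined by the input.
\end{claim}

\begin{proof}
Reject if $z=\vec0$ or if some active cell violates (i) or (ii). These checks evaluate $\varphi$ only at the points $(w_c,v_c)$. If they pass, then $|Z(z)|\le D/16$ by Claim~\ref{claim:cycle}. We can then compute $\List(Z(z))$ by Claim~\ref{claim:hash} and check (iii) directly.
\end{proof}

\begin{claim}[The YES case]\label{claim:yes}
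If some $w^\star$ satisfies $\varphi(w^\star,v)=1$ for all $v$, then $\Cert_0(g)\le15N$.
\end{claim}

\begin{proof}
We first consider the input $\vec0$. Let $z$ be any input with $g(z)=1$. By (i), no active cell has $w_c=w^\star$. By Claim~\ref{claim:cycle}, $w^\star$ lies in the gap of an active cell. By (iii), some flag in $W_{w^\star}$ is then $1$. Hence $W_{w^\star}$ is a certificate for $g$ at $\vec0$, of size at most $3N$.

Now let $z\ne\vec0$ satisfy $g(z)=0$, and let $c$ be an active cell that is not valid. Take all $12N$ or fewer variables of the cells $c$ and $p_c$. These determine that $c$ is active, whether it satisfies (i) and (ii), and its gap. If (i) or (ii) fails, they already form a certificate. Otherwise some $w$ in the gap of $c$ has all flags of $W_w$ equal to $0$, and we add these at most $3N$ flags. In every input that agrees with $z$ on the chosen variables, $c$ is active and not valid.
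\end{proof}

\begin{claim}[The NO case]\label{claim:no}
If for every $w$ there is a $v$ with $\varphi(w,v)=0$, then $\Cert(g,\vec0)>D/1024$.
\end{claim}

\begin{proof}
Let $S$ be a set of at most $D/1024$ variables. We construct an input $z$ that vanishes on $S$ and has $g(z)=1$.

At most $(D/1024)/(N/32)=M/32$ cells contain more than $N/32$ variables of $S$. So we can choose distinct cells $c_0,\dots,c_{L-1}$, each containing at most $N/32$ variables of $S$. Set all variables of the other cells to $0$. In the chosen cells, set the flags in $S$ to $0$ and the remaining flags to $1$. This determines $Z:=Z(z)$, and
\[ |Z|\le(M-L)N+L\cdot N/32\le D/16 . \]

By Claim~\ref{claim:hash}, $|\List(Z)|<M/2\le L$. As $L\le2^N$, we can extend $\List(Z)$ to a set of exactly $L$ strings $w^{(0)}<\dots<w^{(L-1)}$. For each $j$, choose $v^{(j)}$ with $\varphi(w^{(j)},v^{(j)})=0$. Because $A$ is good, we can set the data bits of $c_j$ so that they vanish on $S$ and the record of $c_j$ is
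\[ \big(w^{(j)},\;v^{(j)},\;c_{(j+1)\bmod L},\;j\big). \]

The active cells are exactly $c_0,\dots,c_{L-1}$, and they satisfy (i) and (ii) by construction. The gap of $c_j$ consists of the strings strictly between $w^{(j)}$ and its cyclic successor in the sorted set. It thus contains no element of $\List(Z)$, which gives (iii). Hence $g(z)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Sample $A$ and $h$. Both are good with probability at least $1-2^{-N/2}-2^{-D}\ge0.99$. Build a circuit for $g$ from the procedure in Claim~\ref{claim:eff}. We make it reject if the depth-first search exceeds $2D$ evaluations of $h$, so that the circuit has polynomial size even if $h$ is not good. Let
\[ f(z^{(1)},\dots,z^{(M)}):=g(z^{(1)})\vee\dots\vee g(z^{(M)}). \]
This function has $6M^2N$ variables, satisfies $f(\vec0)=0$, and evaluates $\varphi$ at no more than $M^2$ points.

Assume that $A$ and $h$ are good. A $1$-input of $f$ is certified by the $6MN$ variables of one accepting copy of $g$. In the YES case, a $0$-input is certified by $15N$ variables from each copy, by Claim~\ref{claim:yes}. So $\Cert(f)\le15MN$.

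A certificate for $f$ at $\vec0$ must contain a certificate for $g$ at $\vec0$ in every copy. In the NO case, Claim~\ref{claim:no} shows that it has more than $M\cdot D/1024=M^2N/1024$ elements.
\end{proof}

\subsection{Putting it all together}

\paragraph{From certification to $\EASAT$.}
Suppose that an algorithm $\mathcal{A}$ beats the tradeoff at an admissible $t$. Say that it runs in time $(2^{t(k)}|f|)^K$ for a constant $K\ge1$, and that its size guarantee is $\eta(k)\cdot k^2/t(k)$, where $\eta(k)\to0$.

Fix a constant $\beta\in(0,1)$, and let $N$ be a sufficiently large power of two. Let $M$ be the largest power of two with $t(15MN)\le\beta N$, and put $k:=15MN$. Since $t(480N)=o(N)$, such an $M$ exists and is at least $32$. Since $t(k)\ge\log k$, we have
\begin{equation}\label{eq:params}
M\le k\le2^{t(k)}\le2^{\beta N}.
\end{equation}
By the maximality of $M$, we have $\beta N<t(2k)\le2t(k)$. As $k\ge N$, for large $N$ it follows that
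\begin{equation}\label{eq:size}
\eta(k)\cdot\frac{k^2}{t(k)}\;\le\;\frac{450\,\eta(k)}{\beta}\cdot M^2N\;\le\;\frac{M^2N}{1024}.
\end{equation}

Given $\varphi$, let $f$ be the function from Lemma~\ref{lem:reduction}. It has at most $k^2$ variables. The \emph{test} runs $\mathcal{A}$ on $(k,f,\vec0)$, stopping it if it exceeds its time bound. It accepts if and only if the output has size at most $M^2N/1024$ and is a certificate for $f$ at $\vec0$. The latter condition takes one more oracle query.

Suppose that the coins of the reduction are good. In the YES case $\Cert(f)\le k$, so by~\eqref{eq:size} the test accepts with probability at least $2/3$. In the NO case there is no certificate that small, so the test never accepts.

\begin{proof}[Proof of Theorem~\ref{thm:whitebox}]
Including the coins of the reduction, the test accepts YES instances with probability at least $0.66$ and NO instances with probability at most $0.01$. A constant number of repetitions therefore solves $\EASAT$ with bounded error.

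By~\eqref{eq:params}, the running time is at most $2^{K'\beta N}\poly(|\varphi|)$, where $K'$ does not depend on $\beta$. Adding dummy variables makes $N$ a power of two and at most doubles it. Choosing $\beta<\gamma/(2K')$ contradicts Hypothesis~\ref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Now let $\mathcal{A}$ be black-box, and take $\beta:=1/(6K+6)$. Fix good coins for the reduction. The predicate $\varphi$ may now be an arbitrary function, with no bound on its circuit size.

By~\eqref{eq:params}, $f$ has $n\le2^{2\beta N}$ variables. So the queries made by the test contain at most $2^{3K\beta N}+1$ $f$-gates in total. Each evaluation of $f$ reads at most $M^2\le2^{2\beta N}$ values of $\varphi$, and
\[ M^2\big(2^{3K\beta N}+1\big)\le2^{(3K+3)\beta N}=2^{N/2}. \]

Fix the coins of $\mathcal{A}$, and consider the run of the test on $\varphi$. For each query that is satisfiable, evaluate it on its lexicographically first satisfying assignment. Let $R(\varphi)$ be the set of all points at which these evaluations read $\varphi$. Then $|R(\varphi)|\le2^{N/2}$.

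Suppose that $\varphi$ and $\varphi'$ differ at a single point $e\notin R(\varphi)\cup R(\varphi')$. We claim that the two runs are identical. By induction, they ask the same next query. If this query is satisfiable in either run, then its first satisfying assignment in that run is evaluated without reading $e$. That assignment satisfies the query in the other run as well. So the two answers agree, which proves the claim.

Choose a uniformly random function $\boldsymbol\pi:\zo^N\to\zo^N$ and an independent uniform $\mathbf{w}\in\zo^N$. Let $\boldsymbol\varphi_{\mathrm{no}}(w,v)=0$ exactly when $v=\boldsymbol\pi(w)$. Obtain $\boldsymbol\varphi_{\mathrm{yes}}$ from it by changing the value at $\mathbf{e}:=(\mathbf{w},\boldsymbol\pi(\mathbf{w}))$ to $1$. These are a NO instance and a YES instance, respectively.

The string $\mathbf{w}$ is uniform given $\boldsymbol\varphi_{\mathrm{no}}$, and the string $\boldsymbol\pi(\mathbf{w})$ is uniform given $\boldsymbol\varphi_{\mathrm{yes}}$. Therefore
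\[ \Pr[\mathbf{e}\in R(\boldsymbol\varphi_{\mathrm{no}})]\le2^{-N/2} \qquad\text{and}\qquad \Pr[\mathbf{e}\in R(\boldsymbol\varphi_{\mathrm{yes}})]\le2^{-N/2}. \]
Averaging over the coins of $\mathcal{A}$, the acceptance probabilities on $\boldsymbol\varphi_{\mathrm{yes}}$ and $\boldsymbol\varphi_{\mathrm{no}}$ differ by at most $2\cdot2^{-N/2}$. But the first is at least $2/3$ and the second is $0$, a contradiction.
\end{proof}

\paragraph{A weaker assumption.}
The same reduction gives a lower bound within a polylogarithmic factor of Corollary~\ref{cor:poly} as long as $\NP^{\NP}$ has no subexponential-time algorithms with an $\NP$ oracle.

\begin{corollary}\label{cor:weak}
Suppose that for every constant $c$ there is a $\BPP^{\NP}$ algorithm that finds certificates of size $O(k^2/\log^ck)$. Then $\NP^{\NP}\subseteq\mathsf{BPTIME}(2^{n^\eps})^{\NP}$ for every $\eps>0$.
\end{corollary}

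\begin{proof}
Fix $c\ge3$, and run the test with $M:=2^{\lceil N^{1/(c-1)}\rceil}$ and $k:=15MN$. For large $N$ we have $32\le M\le2^N$. Also $\log^ck\ge N^{c/(c-1)}$, so in the YES case the certificate found has size $o(M^2N)$. The test therefore solves $\EASAT$ in time $2^{O(N^{1/(c-1)})}\poly(|\varphi|)$. The corollary follows because $\EASAT$ is $\NP^{\NP}$-complete and $c$ is arbitrary.
\end{proof}

\end{document}
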